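\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ff}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mint}{\int_\Omega}
\newcommand{\dert}{\frac{d}{dt}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}

\title[Nonlocal Cahn-Hilliard with reaction terms]{Nonlocal Cahn-Hilliard equations with reaction terms and general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the convective nonlocal Cahn-Hilliard equations with a reaction term of Oono or of inpainting type introduced by Della Porta and Grasselli. We prove that weak solutions exist and are unique for every regular or singular potential which makes the equation uniformly parabolic. No growth condition is imposed. Solutions separate instantaneously from the singularities of the potential, also in three dimensions, however weak these are. A finite-dimensional global attractor exists for all superquadratic and all singular potentials, under a sharp condition on the mean of the source. Finally, we answer the question whether solutions converge to a single equilibrium in the absence of convection. For the Oono equation with an analytic potential they do. For the inpainting equation they need not: there are time-periodic solutions, even for the quartic potential and a binary image.
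\end{abstract}

\maketitle

\section{Introduction}

Let a binary mixture fill a bounded domain $\Omega\subset\R^d$, $d\le3$, and let $\ff$ be the difference of the two concentrations. The particle models of Giacomin and Lebowitz \cite{GL} lead to the free energy
\[
\mathcal E(\ff)=\frac14\mint\mint J(x-y)(\ff(x)-\ff(y))^2\,dx\,dy+\mint F(\ff).
\]
Its first variation is the chemical potential
\[
\mu=\mu(\ff)=a\ff-J*\ff+F'(\ff),\qquad (J*\ff)(x)=\mint J(x-y)\ff(y)\,dy,\quad a=J*1.
\]
The potential $F$ may be \emph{singular}, like the logarithmic one on $(-1,1)$, or \emph{regular}, like
\begin{equation}\label{quartic}
F(s)=\tfrac14(s^2-1)^2.
\end{equation}

Della Porta and Grasselli \cite{DG} added transport and reaction to the associated Cahn-Hilliard dynamics. Both of their models have the form
\begin{equation}\label{P}
\begin{cases}
\ff_t+\nabla\cdot(u\ff)+\lambda(x)\ff=\Delta\mu+f&\text{in }\Omega\times(0,T),\\
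(\nabla\mu-u\ff)\cdot n=0&\text{on }\partial\Omega\times(0,T),\\
\ff(0)=\ff_0&\text{in }\Omega,
\end{cases}
\end{equation}
where $f=\lambda h+g$ and $g$ is an external source. In \cite{DG} the velocity $u$ vanishes on $\partial\Omega$. If $\lambda\equiv\sigma>0$ and $h$ is constant, \eqref{P} is the nonlocal Cahn-Hilliard-Oono (CHO) equation. For general $\lambda\ge0$ it is the nonlocal version of the inpainting equation of Bertozzi, Esedo\={g}lu and Gillette \cite{BEG} (CHBEG). There $h$ is an image and $\lambda$ vanishes where the image is damaged. The CHBEG equation is harder, because the mean $\bar\ff$ does not solve a closed equation.

The results of \cite{DG} concern regular potentials. Existence is proved for coercive $F$ of polynomial growth. For the CHBEG equation, uniqueness is proved when $F$ has quartic growth, and the global attractor is obtained, following \cite{CFM}, when $F$ is exactly \eqref{quartic} and $\nabla\cdot u$ is bounded. That paper leaves open regularization, exponential attractors, and convergence to a single equilibrium.

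Later work on nonlocal equations with reaction \cite{MR,IM} treats the logarithmic potential with a degenerate mobility, which makes the principal part linear. In \cite{IM} convergence is shown if the reaction has a sign or is strongly enough decreasing. For constant mobility and no reaction, regular potentials are treated in \cite{BH,GG} and singular ones in \cite{GGG}, where strict separation from $\pm1$ is proved for $d=2$. Separation for $d=3$ is due to Poiatti \cite{Po}, and in uniform form to Giorgini \cite{Gi}. These two proofs require
\begin{equation}\label{rates}
|F'(\pm(1-\delta))|\ge c|\ln\delta|,\qquad F''(\pm(1-\delta))\ge c/\delta
\end{equation}
for small $\delta$. See \cite{GP} for other classes of entropies. For the local equations with singular potential in two dimensions, see \cite{GGM} on convergence in the CHO case, and \cite{BCFG} and its references on uniqueness of strong solutions in the CHBEG case.

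Here we remove the growth conditions and answer the questions left in \cite{DG}. In Section \ref{S2} we prove well-posedness for regular and singular potentials, keeping only the parabolicity condition $F''+a\ge c_0>0$. The new point is uniqueness, for which we use two ways of compensating the difference between the masses of two solutions. In Section \ref{S3} we prove an $L^\infty$ estimate whose constant does not depend on the potential. It gives strict separation without \eqref{rates} or any substitute. To our knowledge this is new even without transport and reaction. In Section \ref{S4} the same estimate yields global and exponential attractors for all superquadratic or singular potentials. In Section \ref{S5} we prove convergence to equilibrium for the CHO equation, and in Section \ref{S6} we show that it fails for the CHBEG equation.

\section{Nonlocal CHO and CHBEG equations: Well-posedness of \eqref{P}}\label{S2}

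\subsection{Notation}
We write $H=L^2(\Omega)$, with norm $\|\cdot\|$ and product $(\cdot,\cdot)$, and $V=H^1(\Omega)$. The $L^p(\Omega)$ norm is $\|\cdot\|_p$. For $v\in V'$ let $\bar v=|\Omega|^{-1}\langle v,1\rangle$. Let $A:V\to V'$ be $-\Delta$ with Neumann condition, $A^{-1}$ its inverse on elements of zero mean, and $\Pi_n$ the projection on its first $n$ eigenfunctions. We put $\|v\|_{-1}=\|\nabla A^{-1}v\|$ if $\bar v=0$, and we norm $V'$ by $\|v\|_\#^2=\|v-\bar v\|_{-1}^2+\bar v^2$. Moreover,
\[
Q=\Omega\times(0,T),\qquad \W=L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];H).
\]
Constants $c$, $C_i$ do not depend on the solution. Constants $N$ may depend on $T$ and on the initial data.

\subsection{Assumptions and statements}
\begin{description}
\item[(A0)] $\Omega\subset\R^d$, $d\le 3$, is a smooth bounded connected open set.
\item[(A1)] $J\in W^{1,1}(\R^d)$ is even.
\item[(A2)] $F\in C^2(I)$ and $F''(s)+a(x)\ge c_0>0$ on $I\times\Omega$. Either $I=\R$ (\emph{regular case}), or $I=(-1,1)$ and $F'(s)\to\pm\infty$ as $s\to\pm1$ (\emph{singular case}).
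\item[(A3)] $0\le\lambda\in L^\infty(\Omega)$, $u\in L^2(0,T;L^\infty(\Omega)^d)$ and $f\in L^2(0,T;V')$. In the singular case, $|\bar f(t)|\le\bar\lambda$ for a.e.\ $t$.
\end{description}
The last condition holds if $g=0$ and $|h|\le1$. By (A1), $a$ is Lipschitz. We set
\[
\lambda^*=\|\lambda\|_\infty,\qquad a_0=\min_{\overline\Omega}a,\qquad \gamma(s)=F'(s)-F'(0)+a_0s,\qquad\Gamma(s)=\int_0^s\gamma.
\]
Then $\gamma:I\to\R$ is a bijection with $\gamma'\ge c_0$. In the singular case we extend $F$ and $\Gamma$ by their limits at $\pm1$, and by $+\infty$ outside $[-1,1]$. The phase space is
\[
\Y=\{\ff\in H:\ F(\ff)\in L^1(\Omega),\ \bar\ff\in I\}.
\]

\begin{definition}
A weak solution to \eqref{P} is a function $\ff\in\W$ such that $\ff(0)=\ff_0$, $\ff\in I$ a.e.\ in $Q$, $\mu(\ff)\in L^2(0,T;V)$, and
\[
\langle\ff_t,\psi\rangle+(\nabla\mu-u\ff,\nabla\psi)=\langle f-\lambda\ff,\psi\rangle\qquad\text{for all }\psi\in V,\text{ a.e.\ in }(0,T).
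\]
\end{definition}

We often write this identity as
\begin{equation}\label{weak}
\langle\ff_t,\psi\rangle+(\nabla\gamma(\ff)+(a-a_0)\nabla\ff+G,\nabla\psi)=\langle f-\lambda\ff,\psi\rangle,
\end{equation}
where, by Young's inequality,
\begin{equation}\label{G}
G=\ff\nabla a-\nabla J*\ff-u\ff,\qquad \|G\|_p\le(c+\|u\|_\infty)\|\ff\|_p\quad(1\le p\le\infty).
\end{equation}

\begin{theorem}\label{T1}
Assume (A0)--(A3). For every $\ff_0\in\Y$, problem \eqref{P} has exactly one weak solution. It takes values in $\Y$ and satisfies
\begin{equation}\label{energy}
\dert\mathcal E(\ff)+\|\nabla\mu\|^2=(u\ff,\nabla\mu)+\langle f-\lambda\ff,\mu\rangle.
\end{equation}
If $\ff_{0,j}\in\Y$ converge to $\ff_0$ in $V'$ and $\mint\Gamma(\ff_{0,j})$ is bounded, the solutions converge in $C([0,T];V')\cap L^2(Q)$. In the regular case any two solutions satisfy
\begin{equation}\label{lip}
\max_{[0,T]}\|\ff_1-\ff_2\|_\#^2+\int_0^T\|\ff_1-\ff_2\|^2\le N\|\ff_1(0)-\ff_2(0)\|_\#^2,
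\end{equation}
where $N$ depends on the initial data only through a bound for $\mint\Gamma(\ff_i(0))$.
\end{theorem}

\begin{remark}\label{Rmass}
The condition on $\bar f$ is sharp for constant $\bar f$. In the singular case the mean satisfies $|\bar\ff_t-\bar f|\le\bar\lambda$. So if $|\bar f|>\bar\lambda$, no solution is global.
\end{remark}

\subsection{Proof of Theorem \ref{T1}}

\subsubsection{Existence and the energy identity}
Let $I_n\ni0$ be compact intervals increasing to $I$. Let $\gamma_n$ be the continuous function equal to $\gamma$ on $I_n$ and with slope $c_0$ elsewhere. Its primitives $\Gamma_n(s)=\int_0^s\gamma_n$ increase to $\Gamma$. Replace $\gamma$ by $\gamma_n$ in \eqref{weak}. The choice $\psi=\ff$ gives
\begin{equation}\label{L2}
\dert\|\ff\|^2+c_0\|\nabla\ff\|^2\le c(1+\|u\|_\infty^2)\|\ff\|^2+c\|f\|_{V'}^2.
\end{equation}
Since $\gamma_n$ is Lipschitz, this bounds Galerkin approximations in $\W$, and compactness gives a solution $\ff_n\in\W$. By \eqref{L2}, $(\ff_n)$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$.

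Put $m_n=\bar\ff_n$ and $v_n=\gamma_n(\ff_n)$. Suppose that on $[0,t]$ the interval $[m_n-\delta,m_n+\delta]$ stays in a fixed compact subset of $I$, with $\delta>0$ fixed. Distinguishing whether $|\ff_n-m_n|\ge\delta$ or not, we get (cf.\ \cite{MZ})
\[
\delta|v_n|\le(v_n-\gamma_n(m_n))(\ff_n-m_n)+N.
\]
The product on the right has integral $(v_n-\bar v_n,\ff_n)\le N\|\nabla v_n\|$. Hence $\|v_n\|_V\le N(1+\|\nabla v_n\|)$, and the choice $\psi=v_n$ yields
\begin{equation}\label{entropy}
\max_{[0,t]}\mint\Gamma_n(\ff_n)+\int_0^t\|v_n\|_V^2\le N.
\end{equation}
In the regular case $m_n$ is bounded, so we may take $t=T$. In the singular case, $m_n'=\bar f-\overline{\lambda\ff_n}$ and (A3) give
\begin{equation}\label{mass}
(1\mp m_n)'\ge-\overline{\lambda(1\mp\ff_n)}\ge-\lambda^*(1\mp m_n)-\lambda^*\overline{(|\ff_n|-1)^+}.
\end{equation}
Also, $\Gamma_n(s)\ge\kappa_n(|s|-1)^+$ with $\kappa_n\to\infty$. Let $\delta_0=(1-|\bar\ff_0|)e^{-\lambda^*T}$. As long as $1-|m_n|\ge\delta_0/2$, inequalities \eqref{entropy} and \eqref{mass} give $1-|m_n|\ge\delta_0-N/\kappa_n$. So for large $n$ we may again take $t=T$.

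Thus $(\ff_n)$ is bounded in $\W$. Along a subsequence, $\ff_n\to\ff$ in $C([0,T];V')\cap L^2(Q)$ and a.e., and $v_n\rightharpoonup v$ in $L^2(0,T;V)$. By Fatou's lemma $\liminf|v_n|<\infty$ a.e., which forces $\ff\in I$ a.e. Hence $v_n\to\gamma(\ff)$ a.e., so $v=\gamma(\ff)$ and $\ff$ is a weak solution.

For any weak solution, $\gamma_n(\ff)\to\gamma(\ff)$ in $L^2(0,T;V)$. Letting $n\to\infty$ in the integrated chain rule for $\Gamma_n$, we see that $\mint\Gamma(\ff)$ is absolutely continuous with derivative $\langle\ff_t,\gamma(\ff)\rangle$. The choice $\psi=\mu$ then gives \eqref{energy}. In the singular case \eqref{mass} holds for $\ff$ without the last term, so $|\bar\ff|\le1-\delta_0$. Therefore $\ff(t)\in\Y$ for all $t$.

\subsubsection{A weight which carries the mass defect}
Let $\ff_1,\ff_2$ be weak solutions. Put
\[
w=\ff_1-\ff_2,\qquad m=\bar w,\qquad\beta=a+\int_0^1F''(\ff_2+sw)\,ds\ge c_0.
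\]
Then $\beta w=aw+F'(\ff_1)-F'(\ff_2)\in L^2(Q)$. For $y\in H$ with $\bar y=0$ we have
\begin{equation}\label{diff}
\bigl|\langle w_t,A^{-1}y\rangle+(\beta w,y)\bigr|\le c(1+\|u\|_\infty)\|w\|\,\|y\|_{-1},\qquad |m'|\le c\|w\|.
\end{equation}
The usual choice $y=w-m$ leaves the error $m^2\mint\beta$, and we do not know that $\beta$ is integrable. We use instead $y=w-mz$, where $z_t=\Delta(bz)$ and $b$ is a truncation of $\beta$. Identity \eqref{dual} below is the duality estimate of Pierre and Schmitt \cite{PS}. The point is to bound its right-hand side without using the size of $b$.

\begin{lemma}\label{Lz}
Let $\theta\in C_c^\infty(I;[0,1])$ and $\chi=\theta(\ff_1)\theta(\ff_2)$, and suppose that $\bar\chi\ge1/2$ on $[0,T]$. Let $b\in L^\infty(Q)$ satisfy $b\ge c_0$ and $b\chi\le K$. Then there is $z\in L^2(Q)$ with $\bar z=1$ such that $U=A^{-1}(z-1)$ satisfies
\[
U_t=\overline{bz}-bz,\qquad U(0)=0,\qquad \|U\|_{L^\infty(0,T;V)}+\|z\|_{L^2(Q)}\le N.
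\]
Here $N$ depends only on $\Omega$, $T$, $c_0$, $K$, $\theta$ and a bound for $\|\ff_i\|_\W$.
\end{lemma}

\begin{proof}
For smooth $b$, the problem $z_t=\Delta(bz)$, $\partial_n(bz)=0$, $z(0)=1$ has a nonnegative solution of mean one. Put $P(t)=\int_0^t\overline{bz}$. Multiplying the equation for $U$ by $z-1$ gives
\begin{equation}\label{dual}
\frac12\|\nabla U(t)\|^2+\int_0^t\!\mint bz^2=|\Omega|P(t).
\end{equation}
In particular $\int_Qbz^2\le\int_Qb$. We approximate the given $b$ boundedly and a.e.\ by smooth functions not smaller than $c_0$, and take a weak limit in $L^2(Q)$. This gives $z\ge0$ such that $U\in H^1(0,T;H)\cap L^2(0,T;H^2(\Omega))$ solves the stated problem. It satisfies \eqref{dual} by the same computation.

Since $U(t)=P(t)-\int_0^tbz$, we have $U\le P$. On the other hand,
\[
U=\int_0^\infty(e^{-sA}z-1)\,ds\ge-c.
\]
Indeed, $e^{-sA}z\ge0$, and for $s\ge1$ the norm $\|e^{-sA}z-1\|_\infty$ decays exponentially, with constants controlled by $\|z\|_1=|\Omega|$. Thus
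\begin{equation}\label{UP}
\|U\|_\infty\le c+P,\qquad\|U\|_V\le c\sqrt P.
\end{equation}
Now multiply the equation for $U$ by $\chi$. With $\chi_1=\theta'(\ff_1)\theta(\ff_2)$ and $\chi_2=\theta(\ff_1)\theta'(\ff_2)$ we obtain
\[
|\Omega|\int_0^tP'\bar\chi=\int_0^t\!\mint b\chi z+(U(t),\chi(t))-\sum_{i=1}^2\int_0^t\langle\partial_t\ff_i,\chi_iU\rangle.
\]
The integration by parts is justified by \eqref{UP} and the density of $C^1([0,T];V)$ in $\W$. The first term on the right is at most $K|\Omega|T$. Hence
\[
P(t)\le N+N\sqrt{P(t)}+N\int_0^t\bigl(\|\partial_t\ff_1\|_{V'}+\|\partial_t\ff_2\|_{V'}\bigr)\bigl(1+\|\ff_1\|_V+\|\ff_2\|_V\bigr)(1+P).
\]
Gronwall's lemma bounds $P$, and \eqref{dual} concludes the proof.
\end{proof}

\begin{lemma}\label{Lout}
If $\overline{\theta(\ff_1)\theta(\ff_2)}\ge1/2$ on $[0,T]$ for some $\theta\in C_c^\infty(I;[0,1])$, then \eqref{lip} holds. The constant depends on the solutions only through $\theta$ and a bound for $\|\ff_i\|_\W$.
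\end{lemma}

\begin{proof}
Lemma \ref{Lz} applies to $b=\min\{\beta,n\}$, $n\ge c_0$, with $K$ independent of $n$. Let $y=w-mz$. Then $\bar y=0$ and $A^{-1}y=A^{-1}(w-m)-mU$, so
\[
\frac12\dert\|y\|_{-1}^2=\langle w_t,A^{-1}y\rangle+m(bz,y)-m'(U,y).
\]
We have $\beta w-mbz=by+(\beta-b)w$, $|(U,y)|\le N\|y\|_{-1}$ and $\|w\|\le\|y\|+|m|\|z\|$. By \eqref{diff} and Young's inequality, $\DD=\|y\|_{-1}^2+m^2$ satisfies
\[
\DD'+c_0\|y\|^2\le N(1+\|u\|_\infty^2+\|z\|^2)\DD+c\|(\beta-b)w\|^2.
\]
Moreover $\DD(0)=\|w(0)\|_\#^2$ and $\|w\|_\#^2\le N\DD$. We apply Gronwall's lemma and let $n\to\infty$. The last term tends to zero in $L^1(0,T)$ by dominated convergence.
\end{proof}

\subsubsection{Correcting the mass by a deformation of the domain}
In the singular case Lemma \ref{Lout} does not cover, for instance, a datum with values in $\{-1,1\}$. We then equalize the masses by moving the level sets of one solution. Inner variations are used in a related way in \cite{Ch} to estimate the mean of the chemical potential.

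\begin{lemma}\label{Lin}
If $\ff_1(0)=\ff_2(0)$ is not constant in $\Omega$, then $\ff_1=\ff_2$ for small times.
\end{lemma}

\begin{proof}
Choose $\xi\in C_c^\infty(\Omega)^d$ with $(\ff_1(0),\nabla\cdot\xi)\ne0$. Let $X_\tau$ be its flow and $T_\tau v=v\circ X_\tau$. The adjoint $T_\tau^*\psi=(\psi\circ X_{-\tau})\det\nabla X_{-\tau}$ satisfies $\partial_\tau T_\tau^*\psi=-\nabla\cdot(\xi T_\tau^*\psi)$. For $|\tau|\le1$ it follows that
\begin{equation}\label{flow}
\|T_\tau v-v\|\le N|\tau|\|v\|_V,\qquad\|T_\tau^*\psi\|_V\le N\|\psi\|_V,\qquad\|T_\tau^*\psi-\psi\|_V\le N|\tau|\|\psi\|_{H^2}.
\end{equation}
The function $\Theta(\tau,v)=|\Omega|^{-1}\langle v,1-T_\tau^*1\rangle$ is smooth on $\R\times V'$. It vanishes for $\tau=0$, and $\partial_\tau\Theta(0,\ff_1(0))\ne0$. For small $t$ the implicit function theorem gives an $H^1$ function $\tau(t)$ such that
\[
\Theta(\tau,\ff_1)=m,\qquad|\tau|\le N|m|,\qquad|\tau'|\le N\bigl(|m'|+|m|\|\partial_t\ff_1\|_{V'}\bigr).
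\]
Then $y=T_\tau\ff_1-\ff_2$ has zero mean and is $H^1$ in time with values in $V'$. With $\psi=A^{-1}y$,
\begin{equation}\label{inner}
\frac12\dert\|y\|_{-1}^2=\langle w_t,\psi\rangle+\langle\partial_t\ff_1,T_\tau^*\psi-\psi\rangle-\tau'(\ff_1,\nabla\cdot(\xi T_\tau^*\psi)).
\end{equation}
Set
\[
\omega=1+\|u\|_\infty+\|\ff_1\|_V+\|F'(\ff_1)\|_V+\|\partial_t\ff_1\|_{V'}\in L^2(0,T).
\]
Since $F'(T_\tau\ff_1)=T_\tau F'(\ff_1)$, we deduce from \eqref{flow} and (A2) that
\[
\|w-y\|\le N\omega|m|,\qquad(\beta w,y)\ge c_0\|y\|^2-N\omega|m|\|y\|.
\]
The last two terms of \eqref{inner} are bounded by $N\omega|m|\|y\|+N(\|y\|+\omega|m|)\|y\|_{-1}$. Together with \eqref{diff}, this gives $\DD'\le N\omega^2\DD$ for $\DD=\|y\|_{-1}^2+m^2$. As $\DD(0)=0$, we get $y=0$ and $m=0$. Hence $w=0$.
\end{proof}

\subsubsection{Uniqueness and continuous dependence}
Let two solutions have the same datum, and let $[0,t_0]$ be the largest initial interval on which they agree. Suppose $t_0<T$. By Lemma \ref{Lin}, $\ff_1(t_0)$ is a constant, and this constant lies in $I$. Take $\theta=1$ near it. By continuity in $H$, Lemma \ref{Lout} applies on a short interval starting at $t_0$. This contradicts the choice of $t_0$.

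The bounds in the existence proof are uniform for the data $\ff_{0,j}$. The same compactness argument and uniqueness therefore give the convergence of the solutions. In the regular case, take $\theta=1$ on a large interval. By \eqref{L2} and Chebyshev's inequality, Lemma \ref{Lout} applies on $[0,T]$ and gives \eqref{lip}.\qed

\section{Nonlocal CHO and CHBEG equations: Boundedness and strict separation}\label{S3}

\subsection{Assumptions and statements}
In this section we also assume
\begin{description}
\item[(A4)] $u\in L^\infty(Q)^d$ and $f\in L^\infty(0,T;H)$.
\end{description}
The constants below depend on these two norms, but not on $T$ or $\ff_0$.

\begin{theorem}\label{T2}
Assume (A0)--(A4). Let $\ff$ be a weak solution and $0<\tau\le\min\{1,t\}$.
\begin{enumerate}
\item[(i)] In the regular case, $\|\ff(t)\|_\infty\le c\tau^{-5/4}\bigl(1+\max_{[t-\tau,t]}\|\ff\|\bigr)$.
\item[(ii)] In the singular case, if $|\bar\ff|\le\kappa<1$ on $[t-\tau,t]$, then $\|F'(\ff(t))\|_\infty\le c_\kappa/\tau$. In particular, $\sup_{t\in[\tau,T]}\|\ff(t)\|_\infty<1$ for every $\ff_0\in\Y$.
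\end{enumerate}
\end{theorem}

Part (ii), and also the dissipativity in the next section, rest on the following estimate.

\begin{proposition}\label{key}
For each $\delta\in(0,1)$ there is a constant $C$, depending only on $\Omega$ and $\delta$, with the following property. Let $\ff$ be a weak solution. Let $k_0\in I$ and $B,M>0$, with $k_1=k_0+M\le\sup I$. Suppose that for a.e.\ $t\in(0,T)$
\[
\ff(t)\le k_1,\qquad|\{\ff(t)\le k_0\}|\ge\delta|\Omega|,\qquad\|G(t)\|_\infty+\|f(t)-\lambda\ff(t)\|\le B.
\]
Then, for every $t\in(0,T]$,
\[
\gamma(\ff(t))\le\gamma(k_0)+C(B+M/t)\quad\text{a.e.\ in }\Omega.
\]
\end{proposition}

Applied to $-\ff$, with potential $F(-s)$, it gives the corresponding lower bound.

\subsection{Proof of Proposition \ref{key}}
We compare the integrated distribution function of $\ff$ with a barrier. This idea comes from the theory of symmetrization \cite{Ta,Va}. We need no rearrangement, and we work directly with weak solutions.

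Let $L(t)=C(B+M/t)$, with $C$ to be chosen. For $\eta>0$ and $k\le k_1$ put
\[
\chi_k=\min\Bigl\{\frac{(\ff-k)^+}{\eta},1\Bigr\},\qquad\Phi(k,t)=\int_k^{k_1}\bar\chi_s(t)\,ds=\frac1\eta\int_k^{k+\eta}\overline{(\ff(t)-s)^+}\,ds.
\]
The barrier, and the excess of $\Phi$ over it, are defined by
\[
r(s,t)=\Bigl(1-\frac{\gamma(s)-\gamma(k_0)}{L(t)}\Bigr)^+,\qquad\Psi(k,t)=\int_k^{k_1}r(s,t)^6\,ds,\qquad E(t)=\max_{k\in[k_0,k_1]}(\Phi-\Psi)(k,t).
\]
Since $\bar\chi_s\le1$ and $r(s,t)\to1$ as $t\to0$, we have $\limsup_{t\to0}E(t)\le0$.

The chain rule gives $\partial_t\Phi=|\Omega|^{-1}\langle\ff_t,\chi_k\rangle$. For a.e.\ $t$ the map $k\mapsto\chi_k$ is continuous into $V$, because $\nabla\ff=0$ a.e.\ on each level set. Also $\|\chi_k\|_V\le c_\eta(1+\|\ff\|_V)$. Hence $\Phi-\Psi\in W^{1,1}_{loc}((0,T];C[k_0,k_1])$. It follows that $E$ is locally absolutely continuous and that, for a.e.\ $t$,
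\[
E'(t)=\partial_t(\Phi-\Psi)(k,t)\quad\text{at every maximum point }k.
\]
Fix $\eps>0$. We claim that, if $\eta$ is small, then $E'\le0$ a.e.\ on $\{E>\eps\}$.

Let $E(t)>\eps$, let $k$ be a maximum point, and write $\chi=\chi_k(t)$, $r=r(k,t)$. From $\eps<\Phi\le(k_1-k)\bar\chi$ we get $k<k_1-\eps$ and $\bar\chi>\eps/M$. The derivative $\partial_k(\Phi-\Psi)=r^6-\bar\chi$ is at least $\delta$ at $k_0$, so $k$ is an interior point. Thus this derivative vanishes at $k$, and its right derivative there is nonpositive. With $\varrho=|\{k<\ff\le k+\eta\}|/|\Omega|$, this means
\begin{equation}\label{touch}
\bar\chi=r^6,\qquad\frac\varrho\eta\le\frac{6r^5\gamma'(k)}{L}.
\end{equation}
The function $\gamma'$ is continuous and positive on $[k_0,k_1-\eps/2]$, and $L\ge L(T)$. So if $\eta$ is small, independently of $k$ and $t$, then $\varrho\le\eps/(2M)\le r^6/2$ and $\gamma'\ge\gamma'(k)/2$ on $[k,k+\eta]$.

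Consequently $\chi=1$ on a set of measure at least $|\Omega|r^6/2$, while $\chi=0$ on a set of measure at least $\delta|\Omega|$. The Sobolev-Poincar\'e inequality $\|\chi\|_{3/2}\le c(\Omega,\delta)\|\nabla\chi\|_1$ gives
\[
X:=\overline{|\nabla\chi|}\ge c_1r^4,\qquad c_1=c_1(\Omega,\delta)>0.
\]
By the Cauchy-Schwarz inequality and \eqref{touch},
\[
\overline{\nabla\gamma(\ff)\cdot\nabla\chi}\ge\frac{\gamma'(k)\eta}2\,\overline{|\nabla\chi|^2}\ge\frac{\gamma'(k)\eta X^2}{2\varrho}\ge\frac{LX^2}{12r^5}.
\]
Since $|L'|\le L^2/(CM)$, we also have $|\partial_t\Psi|\le6Mr^5|L'|/L\le6r^5L/C$. We take $\psi=\chi$ in \eqref{weak}, drop the nonnegative term containing $a-a_0$, and use $B\le L/C$. This yields
\[
E'(t)\le-\frac{LX^2}{12r^5}+\frac LC\bigl(X+|\Omega|^{-1/2}r^3+6r^5\bigr).
\]
As $X\ge c_1r^4$ and $r\le1$, the last bracket is at most $c_2X^2/r^5$, with $c_2=c_2(\Omega,\delta)$. The choice $C=12c_2$ proves the claim.

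Therefore $E\le\eps$ on $(0,T]$. Letting $\eta\to0$ and then $\eps\to0$, we find $\overline{(\ff(t)-k)^+}\le\Psi(k,t)$ for $k\in[k_0,k_1]$. Now let $\gamma(k)=\gamma(k_0)+L(t)$. If $k<k_1$, then $\Psi(k,t)=0$ and so $\ff(t)\le k$. If $k\ge k_1$, this holds by assumption.\qed

\subsection{Proof of Theorem \ref{T2}}
For (ii), take $k_0=(1+\kappa)/2$ and $k_1=1$. Markov's inequality for $1+\ff$ gives $|\{\ff>k_0\}|\le\frac{1+\kappa}{1+k_0}|\Omega|$, and by \eqref{G} we may take $B=c$. We apply Proposition \ref{key} on $[t-\tau,t]$ to $\ff$ and to $-\ff$.

Part (i) is a Moser iteration (cf.\ \cite{BH,GG}). Let $p\ge2$, $k\ge1$ and $t-\tau\le s<s'<t$. Take $\psi=\ff\min\{|\ff|,k\}^{p-2}$ in \eqref{weak}, and put $\phi=|\ff|\min\{|\ff|,k\}^{p/2-1}$. The primitive of $\psi$ with respect to $\ff$ lies between $\phi^2/p$ and $\phi^2/2$. By \eqref{G} and the Gagliardo-Nirenberg inequality,
\[
\mint|G|^2|\ff|^{p-2}\le c\|\ff\|_p^p,\qquad|(f,\psi)|\le c+c\|\phi\|_4^2\le c+c\|\phi\|^{1/2}\|\phi\|_V^{3/2}.
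\]
Using $\gamma'\ge c_0$, Young's inequality and a cutoff in time, we obtain
\[
\max_{[s',t]}\|\phi\|^2+\int_{s'}^t\|\phi\|_V^2\le\frac{cp^\nu}{s'-s}\Bigl(1+\int_s^t\|\ff\|_p^p\Bigr),
\]
with $c,\nu$ independent of $p$ and $k$. The left-hand side controls the squared norm of $\phi$ in $L^{10/3}(\Omega\times(s',t))$. Let $k\to\infty$, and set $p_j=2(5/3)^j$ and $s_j=t-\frac\tau2(1+2^{-j})$. Then the numbers $Y_j=\max\{1,\|\ff\|_{L^{p_j}(\Omega\times(s_j,t))}\}$ satisfy $Y_{j+1}\le(c^{j+1}/\tau)^{1/p_j}Y_j$. Since $\sum_{j\ge0}1/p_j=5/4$ and $\ff\in C([0,T];H)$, part (i) follows.\qed

\section{Nonlocal CHO and CHBEG equations: The global attractor}\label{S4}

We replace (A3) and (A4) by the following stronger assumption.
\begin{description}
\item[(A5)] $u\in L^\infty(\Omega)^d$ and $f\in H$ do not depend on time, $0\le\lambda\in L^\infty(\Omega)$, and $\bar\lambda>0$. In the regular case, $F(s)/s^2\to+\infty$ as $|s|\to\infty$. In the singular case, $|\bar f|<\bar\lambda$.
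\end{description}
Theorem \ref{T1} defines a semigroup $S(t)$ on $\Y$. As in \cite{DG}, we use the metric
\[
\mathbf d(\ff_1,\ff_2)=\|\ff_1-\ff_2\|+\Bigl|\mint F(\ff_1)-\mint F(\ff_2)\Bigr|^{1/2}.
\]
An exponential attractor is a compact, positively invariant set of finite fractal dimension which attracts bounded sets exponentially fast.

\begin{theorem}\label{T3}
Assume (A0)--(A2) and (A5). There are a compact interval $I_0\subset I$ and $R_0>0$ such that
\[
\B_0=\{\ff\in V:\ \|\ff\|_V\le R_0,\ \ff\in I_0\text{ a.e.}\}
\]
absorbs every subset of $\Y$ which is bounded in $H$. The system $(\Y,S(t))$ has a connected global attractor of finite fractal dimension, and it has an exponential attractor.
\end{theorem}

\begin{remark}
The conditions on $\bar\lambda$, $\bar f$ and $F$ cannot be dropped. If $\lambda=0$ and $f=0$, the mean is conserved. In the singular case with $|\bar f|=\bar\lambda>0$, the mean is strictly monotone along every solution, so $\Y$ contains no nonempty compact invariant set. Finally, no quadratic potential $F(s)=\kappa s^2/2$, $\kappa>0$, is dissipative for all kernels. Take $\Omega=(-\pi,\pi)$, $J(x)=\alpha\cos x$ on $[-2\pi,2\pi]$, $\lambda\equiv\sigma$ and $u=f=0$. Then (A2) holds, and $e^{(\pi\alpha-\kappa-\sigma)t}\cos x$ is a solution. It is unbounded if $\alpha$ is large.
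\end{remark}

\subsection{Dissipative bound in the regular case}
In \cite{CFM,DG} the algebraic form of \eqref{quartic} is used to bound $\ff-\bar\ff$ independently of $\bar\ff$. We show instead that a solution with a large mean is large everywhere, so that the reaction removes mass.

\begin{proposition}\label{diss}
In the regular case there is $C_0$ such that $\|\ff(t)\|\le C_0$ for $t\ge t_0$, where $t_0$ depends only on a bound for $\|\ff_0\|$.
\end{proposition}

\begin{proof}
Let $m=\bar\ff$. Testing the equation with $A^{-1}(\ff-m)$ gives
\[
\frac12\dert\|\ff-m\|_{-1}^2+\mint(\gamma(\ff)-\gamma(m))(\ff-m)\le c(1+\|\ff\|^2).
\]
The integrand is nonnegative, and it is at least $\Gamma(\ff)$ where $m\ff\le0$. Let $\ff^\flat=\ff^-$ if $m\ge0$, and $\ff^\flat=\ff^+$ otherwise. By (A5), for every $\Lambda$ the integral is at least $\Lambda\|\ff^\flat\|^2-c_\Lambda$. Since $\|\ff\|_1=|\Omega||m|+2\|\ff^\flat\|_1$, Ehrling's lemma gives
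\[
\|\ff\|^2\le\eps\|\nabla\ff\|^2+c_\eps(m^2+\|\ff^\flat\|^2).
\]
We add \eqref{L2}, choose $\eps$ small, and then choose $\Lambda$ large. For $Y=\|\ff\|^2+\|\ff-m\|_{-1}^2$ we obtain
\begin{equation}\label{Y}
Y'+Y\le C_1(1+m^2).
\end{equation}
Put $Z=\max\{|m|,\sqrt{Y/(4C_1)}\}$. We claim that there is $R\ge8$, independent of the solution, such that for a.e.\ $t\ge1$
\begin{equation}\label{raz}
Z(t)\ge R\ \text{ and }\ \max_{[t-1,t]}Z\le2Z(t)\quad\Longrightarrow\quad Z'(t)\le-2.
\end{equation}
For a.e.\ such $t$, $Z'$ is the derivative of a term attaining the maximum. If this is the second term, \eqref{Y} gives $Y'\le-Y/2$, and so $Z'\le-Z/4\le-2$.

Otherwise we may suppose, by symmetry, that $Z(t)=m(t)=:m_*$. Then $\|\ff\|\le cm_*$ on $[t-1,t]$. By Theorem \ref{T2}(i), $|\ff|\le C_2m_*$ on $[t-\frac12,t]$, and hence $|m'|\le cm_*$ there. So for a fixed $\tau\in(0,\frac12)$ we have $m\ge m_*/2$ on $[t-\tau,t]$. On this interval it follows that
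\[
|\{\ff\ge m_*/4\}|\ge|\Omega|/(4C_2).
\]
We apply Proposition \ref{key} to $-\ff$ on $[t-\tau,t]$, with $k_0=-m_*/4$ and $B,M\le cm_*$. It gives
\[
\gamma(\ff(t))\ge\gamma(m_*/4)-cm_*\quad\text{a.e.\ in }\Omega.
\]
The right-hand side tends to $+\infty$ with $m_*$, because $s\gamma(s)\ge\Gamma(s)$. If $R$ is large, then $\ff(t)\ge(2+|\bar f|)/\bar\lambda$, and $m'(t)=\bar f-\overline{\lambda\ff}\le-2$. This proves \eqref{raz}.

We finish with a comparison of Razumikhin type. By \eqref{L2}, $Z_1=\max_{[0,1]}Z$ is bounded in terms of $\|\ff_0\|$. Let $\ell(t)=\max\{R+2,\,Z_1+2-t\}$, so that $Z<\ell$ on $[0,1]$. Suppose that $Z=\ell$ for the first time at $t_*>1$. Then $Z(t_*)>R$ and $\max_{[t_*-1,t_*]}Z\le\ell(t_*)+1<2Z(t_*)$. By continuity and \eqref{raz}, $(Z-\ell)'\le-1$ a.e.\ near $t_*$. Hence $Z>\ell$ just before $t_*$, a contradiction. Thus $Z<\ell$ for all times.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

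\subsubsection{The absorbing set}
In the singular case $(1\mp\bar\ff)'\ge\bar\lambda-|\bar f|-\lambda^*(1\mp\bar\ff)$. So $|\bar\ff(t)|\le\kappa<1$ for $t\ge1$, with $\kappa$ independent of $\ff_0$. By this fact or Proposition \ref{diss}, and by Theorem \ref{T2}, there is a compact interval $I_0\subset I$ containing the values of $\ff(t)$ for $t\ge t_1$. Here $t_1$ depends only on a bound for $\|\ff_0\|$. For $t\ge t_1$, \eqref{weak} and \eqref{L2} give
\begin{equation}\label{ft}
\|\ff_t\|_{V'}\le c(1+\|\ff\|_V),\qquad\int_t^{t+1}\|\ff\|_V^2\le c.
\end{equation}
If two solutions take values in $I_0$, then $\beta\le c$. The choice $y=w-\bar w$ in \eqref{diff} then yields
\begin{equation}\label{w}
\dert\|w\|_\#^2+c_0\|w\|^2\le c\|w\|_\#^2.
\end{equation}
Take $w=\ff(\cdot+s)-\ff$ with $0<s<1$. For $t\ge t_1+1$ we get $\|w(t)\|_\#^2\le c\int_{t-1}^t\|w\|_\#^2\le cs^2$, so $\|\ff_t\|_{V'}\le c$. Now $\psi=\ff$ in \eqref{weak} gives $\|\ff(t)\|_V\le R_0$. Thus $\B_0$ is absorbing.

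\subsubsection{Global and exponential attractors}
By interpolation, on $\B_0$ we have
\[
c^{-1}\|\ff_1-\ff_2\|_\#\le\mathbf d(\ff_1,\ff_2)\le c\|\ff_1-\ff_2\|_\#^{1/4}.
\]
So we may work with $\|\cdot\|_\#$. The set $\B_0$ is compact and convex, and $S(t)$ is continuous on it by Theorem \ref{T1}. Hence $\B=\{\ff\in\B_0:S(t)\ff\in\B_0\text{ for all }t\ge0\}$ is compact, positively invariant and absorbing, and $\mathcal A=\bigcap_{t\ge0}S(t)\B$ is the global attractor. It is connected, since the connected sets $S(t)\B_0$ contain it and converge to it.

We next use short trajectories, in the spirit of \cite{MP}. Let $w$ be the difference of two solutions in $\B$. For a fixed large $n$, \eqref{w} gives $\dert\|w\|_\#^2+4\|w\|_\#^2\le c\|\Pi_nw\|^2$, while \eqref{diff} gives $\|\Pi_nw_t\|\le c\|w\|$. Therefore
\[
\|w(1)\|_\#\le\tfrac14\|w(0)\|_\#+c\max_{[0,1]}\|\Pi_nw\|,\qquad\|\Pi_nw\|_{H^1(0,1;H)}\le c\|w(0)\|_\#.
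\]
The embedding of $H^1(0,1;\R^n)$ in $C([0,1];\R^n)$ is compact. So there is $n_0$ such that, for every $\eps>0$, $S(1)$ maps each subset of $\B$ of diameter at most $\eps$ onto a union of at most $n_0$ sets of diameter at most $\eps/2$. By induction, $S(j)\B$ contains a $c2^{-j}$-net $E_j$ with at most $n_0^j$ points.

Let $\mathcal M$ be the closure of $\bigcup_{j\ge0}\bigcup_{t\ge0}S(t)E_j$. It is compact and positively invariant. It attracts $\B$ exponentially, and so it contains $\mathcal A$. For each $j$, it lies in the union of $S(j)\B$ and of at most $jn_0^j$ arcs of trajectories of duration $j$. By \eqref{ft} these arcs have length at most $cj$. Thus $cj^2(2n_0)^j$ balls of radius $c2^{-j}$ cover $\mathcal M$, and its fractal dimension is finite.\qed

\section{Nonlocal CHO equation: Convergence to equilibrium}\label{S5}

\begin{theorem}\label{T4}
Assume (A0)--(A2) and (A5), with $u=0$ and $\lambda\equiv\sigma>0$. Let $F$ be real analytic in $I$. Then for every $\ff_0\in\Y$ the solution converges in $\Y$, as $t\to\infty$, to a single stationary solution.
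\end{theorem}

With Theorem \ref{T3} at hand, we can follow the \L ojasiewicz-Simon method \cite{Si}, used for nonlocal equations in \cite{FIP,GG,GGG} and for the local CHO equation in \cite{GGM}. We include a proof of the inequality we need.

\begin{proof}
Let $m_\infty=\bar f/\sigma$, so that $\bar\ff-m_\infty=(\bar\ff_0-m_\infty)e^{-\sigma t}$. Let $L_0^\infty$ be the space of bounded functions of zero mean, and let $P_0v=v-\bar v$. Let $\mathcal O\subset L_0^\infty$ be the open convex set of those $v$ for which $m_\infty+v$ takes values in a compact subset of $I$. On $\mathcal O$ we define a functional and its $H$-gradient by
\[
\HH(v)=\mathcal E(m_\infty+v)+\frac\sigma2\|v\|_{-1}^2-(A^{-1}P_0f,v),\qquad\HH'(v)=P_0\mu(m_\infty+v)+A^{-1}(\sigma v-P_0f).
\]

\emph{Step 1: a gradient inequality.} Suppose $\HH'(v_\infty)=0$. We show that there are $\vartheta\in(0,\frac12]$ and $\eps>0$ such that
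\begin{equation}\label{LS}
|\HH(v)-\HH(v_\infty)|\le N\|\HH'(v)\|^{\frac1{1-\vartheta}}+N\|\HH'(v)\|^2\quad\text{if }v\in\mathcal O,\ \|v-v_\infty\|_{-1}<\eps.
\end{equation}
For $\bar w=0$ we have $(J*w,w)\le c\|w\|\|w\|_{-1}\le\frac{c_0}2\|w\|^2+\Lambda\|\Pi_nw\|^2$, provided $n$ and $\Lambda$ are large. Thus the functionals
\[
\HH_\xi(v)=\HH(v)+\tfrac\Lambda2\|\Pi_nv-\xi\|^2,\qquad\xi\in\Pi_nL_0^\infty,
\]
are uniformly convex on $\mathcal O$ for the norm of $H$. The map $\HH_\xi':\mathcal O\to L_0^\infty$ is analytic. Its derivative at $v_\infty$ is injective by convexity. It is a compact perturbation of the isomorphism $w\mapsto P_0((a+F''(m_\infty+v_\infty))w)$, hence invertible. For $\xi$ near $\xi_\infty=\Pi_nv_\infty$, the implicit function theorem gives an analytic family $v_\xi$ with $\HH_\xi'(v_\xi)=0$ and $v_{\xi_\infty}=v_\infty$.

The function $E(\xi)=\HH_\xi(v_\xi)$ is analytic, and $\nabla E(\xi)=\Lambda(\xi-\Pi_nv_\xi)$. For $\xi=\Pi_nv$ we have $\HH_\xi(v)=\HH(v)$ and $\HH_\xi'(v)=\HH'(v)$. Uniform convexity then gives
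\[
|\nabla E(\xi)|\le\Lambda\|v-v_\xi\|\le c\|\HH'(v)\|,\qquad0\le\HH(v)-E(\xi)\le c\|\HH'(v)\|^2.
\]
The finite-dimensional \L ojasiewicz inequality $|E(\xi)-E(\xi_\infty)|^{1-\vartheta}\le N|\nabla E(\xi)|$ now implies \eqref{LS}.

\emph{Step 2: convergence.} Let $v=\ff-\bar\ff$. For large $t$, by Theorem \ref{T3}, $v$ is bounded in $V$ and $m_\infty+v$ takes values in a fixed compact subset of $I$. The equation gives
\[
\|A^{-1}v_t+\HH'(v)\|_V=\|P_0(\mu(m_\infty+v)-\mu(\bar\ff+v))\|_V\le Ne^{-\sigma t}.
\]
Put $q=\|v_t\|_{-1}+e^{-\sigma t}$, which is bounded by \eqref{ft}. For a large constant $N_1$, the function $W=\HH(v)+N_1e^{-2\sigma t}$ satisfies
\[
-W'\ge\tfrac14q^2,\qquad\|\HH'(v)\|\le Nq.
\]
Since $W$ is bounded, there are $t_j\to\infty$ such that $\HH'(v(t_j))\to0$ and $v(t_j)\to v_\infty\in\mathcal O$ in $H$. Then $\HH'(v_\infty)=0$, that is, $m_\infty+v_\infty$ is stationary. The function $W_0=W-\HH(v_\infty)$ decreases strictly to zero.

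While $\|v-v_\infty\|_{-1}<\eps$, inequality \eqref{LS} gives $W_0^{1-\vartheta}\le Nq$, and hence $q\le-N(W_0^\vartheta)'$. So, starting from $t_j$, the trajectory has length at most $NW_0(t_j)^\vartheta$ in $V'$ for as long as it stays in this ball. For large $j$ it therefore never leaves the ball, and it converges to $v_\infty$ in $V'$. On $\B_0$ this implies convergence in $\Y$.
\end{proof}

\section{Nonlocal CHBEG equation: Periodic solutions}\label{S6}

\subsection{Assumptions and statements}
We now show that Theorem \ref{T4} fails for nonconstant $\lambda$. We assume that a homogeneous state has a simple neutral mode.
\begin{description}
\item[(A6)] $F\in C^\infty(I)$. For some $m_0\in(-1,1)$ with $F''(m_0)\ne0$ and $F'''(m_0)\ne0$, the kernel in $H$ of the operator $Lw=(a+F''(m_0))w-J*w$ is spanned by one function $e\ne0$.
\end{description}
Since $L$ is symmetric and $L1=F''(m_0)\ne0$, every element of its kernel has zero mean.

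\begin{theorem}\label{T5}
Assume (A0)--(A2) and (A6), and let $u=0$ and $g=0$. Let $D\subset\Omega$ be any measurable set with $\int_De\ne0$. For every small $\eps>0$ there is an image $h:\Omega\to\{-1,1\}$ such that the nonlocal CHBEG equation with $\lambda=\eps\mathbf 1_{\Omega\setminus D}$ has a nonstationary time-periodic solution. Moreover $|\overline{\lambda h}|<\bar\lambda$.
\end{theorem}

We make no claim on the stability of these solutions, nor on large $\lambda$. The next proposition shows that the theorem applies within the assumptions of \cite{DG}.

\begin{proposition}\label{ex}
For each $d\le3$ there are $\Omega$ and a nonnegative, radially nonincreasing kernel $J$ such that (A0)--(A2) and (A6) hold for the potential \eqref{quartic}.
\end{proposition}

\begin{proof}
Let $\Omega=\{x_1^2+\ell^{-2}\sum_{i\ge2}x_i^2<1\}$ with $\ell<1$, and let $J(x)=\alpha(4-|x|^2)^+$ with $\alpha>0$. For $b>1$ put
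\[
K_i(b)=\frac2{|\Omega|}\mint\frac{x_i^2}{b^2-|x|^2}\,dx.
\]
For the unit ball, $K_1(b)\to\infty$ as $b\to1$. Also $K_1(\sqrt3)<1$. So if $\ell$ is close to $1$, there is $b\in(1,\sqrt3)$ with $K_1(b)=1$. For $i\ge2$ we have $K_i(b)<1$, because the points which leave $\Omega$ when $x_1$ and $x_i$ are exchanged satisfy $|x_1|>|x_i|$.

We compute $a=\alpha|\Omega|(4-\overline{|y|^2}-|x|^2)$. The number $\nu=\alpha|\Omega|(4-\overline{|y|^2}-b^2)$ lies in $(0,a_0)$. Choose $\alpha$ so that $\nu<1<a_0$. Then (A2) holds, and $m_0=\sqrt{(1-\nu)/3}$ satisfies $F''(m_0)=-\nu$ and $F'''(m_0)>0$. For $\bar w=0$, the equation $Lw=0$ reads
\[
|\Omega|(b^2-|x|^2)w=2x\cdot\mint yw\,dy-\mint|y|^2w\,dy.
\]
Since $\bar w=0$, the constant term vanishes. Thus $w=\sum_ic_ix_i/(b^2-|x|^2)$, and the equation becomes $c_i=K_i(b)c_i$. The kernel is spanned by $e=x_1/(b^2-|x|^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{T5}}
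We use the Hopf bifurcation theorem in the following form; see \cite[Section 9.3]{Lu} or \cite[Section I.8]{Ki}.

\begin{quote}
Let the Banach space $X$ be densely and compactly embedded in $Z$. Let $\mathcal F(\ff,p)$ be a smooth map from an open subset of $X\times\R$ to $Z$, with a smooth curve of zeros $(\ff_p,p)$. Suppose that for $p=p_*$ the linearization at $\ff_p$, with domain $X$, generates an analytic semigroup on $Z$. Suppose that its spectrum meets $i\R$ only in a pair of nonzero, algebraically simple eigenvalues, which cross $i\R$ with nonzero speed as $p$ varies. Then for every small amplitude $s\ne0$ the equation $\ff_t=\mathcal F(\ff,p(s))$ has a nonstationary periodic solution in $C(\R;X)\cap C^1(\R;Z)$, where $p(\cdot)$ is continuous and $p(0)=p_*$.
\end{quote}
This branch, like the equilibria, is obtained from the implicit function theorem. It therefore persists when a small $k\in Z$ is added to $\mathcal F$, and the resulting function $p(s,k)$ is continuous near $(0,0)$.

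\subsubsection{The linearization without reaction}
Let $X=W^{1,4}(\Omega)\subset C(\overline\Omega)$, $Z=(W^{1,4/3}(\Omega))'$ and $\zeta=\mathbf 1_{\Omega\setminus D}$. The equation is
\begin{equation}\label{abs}
\ff_t=-A\mu(\ff)-\eps\zeta(\ff-h),
\end{equation}
and its right-hand side is smooth from a neighborhood of $m_0$ in $X$ to $Z$. Let $B=AL$. It differs from the weak Neumann realization of $-\nabla\cdot((a+F''(m_0))\nabla\,\cdot\,)$ by an operator bounded from $L^4(\Omega)$ to $Z$. The coefficient is positive and Lipschitz. Hence $-B$, with domain $X$, generates an analytic semigroup on $Z$ (see \cite{Am}), and it has compact resolvent. Its spectrum is real: if $Bw=\nu w$ with $\nu\ne0$, then $w$ has zero mean and $(Lw,w)=\nu\|w\|_{-1}^2$.

From $e=(J*e)/(a+F''(m_0))$ we get $e\in V\subset L^4(\Omega)$, and then $e\in X$. Normalize $\|e\|_{-1}=1$ and put $e^*=A^{-1}e$. The kernel of $B$ is spanned by $1$ and $e$, and
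\[
\Pi w=\bar w+\langle w,e^*\rangle e
\]
is a projection onto it with $\Pi B=0$. As $B$ is Fredholm of index zero, its range is $\ker\Pi$. So $0$ is a semisimple double eigenvalue, with spectral projection $\Pi$.

\subsubsection{A family of equilibria}
Let $E=\operatorname{span}\{1,e^*\}$. Given $p,q\in\R$, we look for an equilibrium and an image of the form
\[
\ff=m_0+\eps\psi,\quad\psi=p+qe+\eps r,\quad h=m_0+\eps\eta,\qquad(r,\eta)\in(X\cap\ker\Pi)\times E.
\]
Write $F'(m_0+s)=F'(m_0)+F''(m_0)s+s^2R(s)$. After division by $\eps^2$, the stationary equation becomes
\begin{equation}\label{eq}
Br-\zeta\eta+\zeta\psi+A\bigl(\psi^2R(\eps\psi)\bigr)=0.
\end{equation}
The map $(r,\eta)\mapsto Br-\zeta\eta$ is an isomorphism onto $Z$. To see this, it suffices to check that $\Pi(\zeta\eta)=0$ implies $\eta=0$. In that case $\mint\zeta\eta^2=0$, so $\eta$ and $A\eta\in\R e$ vanish a.e.\ in $\Omega\setminus D$. Since $\int_{\Omega\setminus D}e=-\int_De\ne0$, we get $\eta=0$.

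Thus \eqref{eq} has a unique solution for $\eps=0$. For fixed $q$ and any $p_0$, the implicit function theorem gives equilibria $\ff_p$ and images $h_p$ which are smooth in $(\eps,p)$ near $(0,p_0)$. For small $\eps$ we have $|h_p|<1$.

\subsubsection{The critical eigenvalues}
Let $\kappa=F'''(m_0)$. The linearization of \eqref{abs} at $\ff_p$ is $-(B+\eps C(\eps,p))$, where $C$ is smooth with values in $\mathcal L(X,Z)$ and
\[
C(0,p)w=\kappa A((p+qe)w)+\zeta w.
\]
For small $\eps$, the eigenvalues of $B+\eps C$ near $0$ have a two-dimensional spectral subspace. The projection $\Pi$ maps it isomorphically onto $\ker B$, with a smooth inverse $U(\eps,p)$ which is the identity for $\eps=0$. Since $\Pi B=0$, these eigenvalues are those of $\eps M(\eps,p)$, where $M=\Pi CU$. In the basis $(1,e)$,
\[
M(0,p)=\begin{pmatrix}\bar\zeta&\overline{\zeta e}\\[1mm]
\kappa q\|e\|^2+(\zeta,e^*)&\ \kappa p\|e\|^2+\kappa q\mint e^3+(\zeta e,e^*)\end{pmatrix}.
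\]
As $\kappa\overline{\zeta e}\ne0$, we can choose $q$ so that $-M_{12}M_{21}>\bar\zeta^2$. We then choose $p_0$ so that the trace vanishes. This gives
\[
\det M(0,p_0)=-\bar\zeta^2-M_{12}M_{21}>0,\qquad\partial_p\operatorname{tr}M(0,p_0)=\kappa\|e\|^2\ne0.
\]
Hence, for each small $\eps>0$, there is $p_*$ near $p_0$ at which a simple pair of nonzero eigenvalues crosses $i\R$ with nonzero speed. There is no other spectrum on $i\R$. Indeed, $(i\omega+B)^{-1}$ is bounded in $\mathcal L(Z,X)$ uniformly for real $\omega$ outside a neighborhood of $0$, and $\eps C$ is small. So the Hopf theorem applies to \eqref{abs} with $h=h_p$.

\subsubsection{Passing to a binary image}
Fix such an $\eps$ and a small compact interval $P$ centered at $p_*$. Fix $s\ne0$ and $\delta>0$ such that $p(s,k)\in P$ whenever $\|k\|_Z\le\delta$.

Cut $\Omega\setminus D$ by a grid of cubes. On each piece $K$, let $\hat h_p=1$ on $K\cap\{x_1<c_K\}$ and $\hat h_p=-1$ on the rest, where $c_K$ is chosen so that $\int_K\hat h_p=\int_Kh_p$. On $D$ put $\hat h_p=1$. Since $\|\hat h_p-\hat h_{p'}\|_{L^1(K)}=|\int_K(h_p-h_{p'})|$, the functions
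\[
k_p=\eps\zeta(\hat h_p-h_p)
\]
depend continuously on $p\in P$ in $Z$. They are uniformly bounded and have zero integral on every cube. Extending test functions to $\R^d$ and using Poincar\'e's inequality on the cubes, we see that $\|k_p\|_Z\le\delta$ for all $p\in P$ if the grid is fine enough.

The continuous map $p\mapsto p(s,k_p)$ of $P$ into itself has a fixed point $p$. For this $p$, equation \eqref{abs} with image $h_p$ and added source $k_p$ has a nonstationary periodic solution. That equation is exactly \eqref{abs} with image $\hat h_p$. Finally, $|\overline{\lambda\hat h_p}|=|\overline{\lambda h_p}|<\bar\lambda$.\qed

\begin{thebibliography}{99}
\bibitem{Am} H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in \emph{Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner, 1993, 9--126.
\bibitem{BH} P. W. Bates and J. Han, The Neumann boundary problem for a nonlocal Cahn-Hilliard equation, \emph{J. Differential Equations} 212 (2005), 235--277.
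\bibitem{BCFG} E. Beretta, C. Cavaterra, M. Fornoni and M. Grasselli, Optimal control of the fidelity coefficient in a Cahn-Hilliard image inpainting model, arXiv:2502.03025.
\bibitem{BEG} A. Bertozzi, S. Esedo\={g}lu and A. Gillette, Analysis of a two-scale Cahn-Hilliard model for binary image inpainting, \emph{Multiscale Model. Simul.} 6 (2007), 913--936.
\bibitem{Ch} X. Chen, Global asymptotic limit of solutions of the Cahn-Hilliard equation, \emph{J. Differential Geom.} 44 (1996), 262--311.
\bibitem{CFM} L. Cherfils, H. Fakih and A. Miranville, Finite-dimensional attractors for the Bertozzi-Esedoglu-Gillette-Cahn-Hilliard equation in image inpainting, \emph{Inverse Probl. Imaging} 9 (2015), 105--125.
\bibitem{DG} F. Della Porta and M. Grasselli, Convective nonlocal Cahn-Hilliard equations with reaction terms, \emph{Discrete Contin. Dyn. Syst. Ser. B} 20 (2015); arXiv:1406.1684.
\bibitem{FIP} E. Feireisl, F. Issard-Roch and H. Petzeltov\'a, A non-smooth version of the \L ojasiewicz-Simon theorem with applications to non-local phase-field systems, \emph{J. Differential Equations} 199 (2004), 1--21.
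\bibitem{GGG} C. G. Gal, A. Giorgini and M. Grasselli, The nonlocal Cahn-Hilliard equation with singular potential: well-posedness, regularity and strict separation property, \emph{J. Differential Equations} 263 (2017), 5253--5297.
\bibitem{GG} C. G. Gal and M. Grasselli, Longtime behavior of nonlocal Cahn-Hilliard equations, \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 145--179.
\bibitem{GP} C. G. Gal and A. Poiatti, Unified framework for the separation property in binary phase-segregation processes with singular entropy densities, \emph{European J. Appl. Math.} 36 (2025).
\bibitem{GL} G. Giacomin and J. L. Lebowitz, Phase segregation dynamics in particle systems with long range interactions I, \emph{J. Stat. Phys.} 87 (1997), 37--61.
\bibitem{Gi} A. Giorgini, On the separation property and the global attractor for the nonlocal Cahn-Hilliard equation in three dimensions, arXiv:2303.06013.
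\bibitem{GGM} A. Giorgini, M. Grasselli and A. Miranville, The Cahn-Hilliard-Oono equation with singular potential, \emph{Math. Models Methods Appl. Sci.} 27 (2017), 2485--2510.
\bibitem{IM} A. Iuorio and S. Melchionna, Long-time behavior of a nonlocal Cahn-Hilliard equation with reaction, arXiv:1706.05996.
\bibitem{Ki} H. Kielh\"ofer, \emph{Bifurcation Theory}, 2nd ed., Springer, 2012.
\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.
\bibitem{MP} J. M\'alek and D. Pra\v z\'ak, Large time behavior via the method of $\ell$-trajectories, \emph{J. Differential Equations} 181 (2002), 243--279.
\bibitem{MR} S. Melchionna and E. Rocca, On a nonlocal Cahn-Hilliard equation with a reaction term, arXiv:1501.01541.
\bibitem{MZ} A. Miranville and S. Zelik, Robust exponential attractors for Cahn-Hilliard type equations with singular potentials, \emph{Math. Methods Appl. Sci.} 27 (2004), 545--582.
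\bibitem{PS} M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, \emph{SIAM J. Math. Anal.} 28 (1997), 259--269.
\bibitem{Po} A. Poiatti, The 3D strict separation property for the nonlocal Cahn-Hilliard equation with singular potential, \emph{Anal. PDE} 18 (2025).
\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.
\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 3 (1976), 697--718.
\bibitem{Va} J. L. V\'azquez, Symmetrization and mass comparison for degenerate nonlinear parabolic and related elliptic equations, \emph{Adv. Nonlinear Stud.} 5 (2005), 87--131.
\end{thebibliography}

\end{document}
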